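\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\D{\Delta}
\def\a{\alpha}
\def\tr{\operatorname{tr}}
\def\id{\mathrm{id}}

\begin{document}

\title[The analytic MMR theorem by interpolation]{The analytic
Melvin-Morton-Rozansky theorem by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evaluate the $n$th colored Jones polynomial of a knot at $e^{\a/n}$.
Garoufalidis and L\^e proved that for small complex $\a$ the resulting
sequence is asymptotic, to all orders in $1/n$, to Rozansky's formal loop
expansion. Their proof rests on Habiro's cyclotomic expansion and on estimates
of its coefficients. We give a short proof that uses only Lagrange
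interpolation and the norm of a $4\times4$ matrix to pass from the formal
expansion to the analytic one. It also gives a factorial bound for the
remainder, on a disk of radius $1/(360c)$, for a closed braid with $c$
crossings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The colored Jones function at small angles}

Let $K$ be a knot in $S^3$. For $n\ge1$, let $J_{K,n}(q)\in\BZ[q^{\pm1}]$ be
its $\mathfrak{sl}_2$ quantum invariant for the irreducible representation of
dimension $n$, with zero framing and with value $1$ on the unknot. Let $\D_K$
be the symmetric Alexander polynomial with $\D_K(1)=1$. The following limit was
found by Murakami for the figure-eight knot \cite{M}, and by Garoufalidis and
L\^e in general.

\begin{theorem}[\cite{GL2,GL3}]
\label{thm.limit}
For all $\a$ in an open neighborhood $U_K$ of $0\in\BC$, and uniformly on its
compact subsets,
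$$
\lim_{n\to\infty}J_{K,n}(e^{\a/n})=\frac1{\D_K(e^\a)}.
$$
\end{theorem}

In particular $\frac1n\log|J_{K,n}(e^{\a/n})|\to0$, which is the volume
conjecture for small angles $\a$.

The corresponding statement about Taylor coefficients is older. It is the
Melvin-Morton-Rozansky (MMR) Conjecture, proved by Bar-Natan and Garoufalidis
and extended to all orders by Rozansky.

\begin{theorem}[\cite{BG,Ro}]
\label{thm.formal}
{\rm(a)} There are rational numbers $a_{m,j}$, depending only on $K$, such that
for every $n\ge1$,
$$
J_{K,n}(e^h)=\sum_{m=0}^\infty\Big(\sum_{j=0}^m a_{m,j}\,n^j\Big)h^m
\qquad\text{in }\BQ[[h]].
$$
{\rm(b)} There are $P_{K,k}\in\BQ[t^{\pm1}]$, with $P_{K,0}=1$, such that for
every $k\ge0$,
$$
\sum_{j=0}^\infty a_{j+k,j}\,\a^j=\frac{P_{K,k}(e^\a)}{\D_K(e^\a)^{2k+1}}
\qquad\text{in }\BQ[[\a]].
$$
\end{theorem}

Theorem \ref{thm.formal} defines the polynomials $P_{K,k}$, and we take it as
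known, exactly as \cite{GL2,GL3} do. By itself it gives no control of
$J_{K,n}(e^{\a/n})$ as $n\to\infty$ at any $\a\ne0$; see Remark
\ref{rem.formal}.

\subsection{The expansion to all orders}

Our aim is a new proof of the main theorem of \cite{GL2}, whose case $N=0$ is
Theorem \ref{thm.limit}.

\begin{theorem}[\cite{GL2,GL3}]
\label{thm.main}
Every knot $K$ has an open neighborhood $U_K$ of $0\in\BC$ with the following
property. For each $N\ge0$, uniformly on compact subsets of $U_K$,
\begin{equation}
\label{eq.main}
\lim_{n\to\infty}\Big(\frac n\a\Big)^N
\bigg(J_{K,n}(e^{\a/n})-\sum_{k=0}^{N-1}
\frac{P_{K,k}(e^\a)}{\D_K(e^\a)^{2k+1}}\Big(\frac\a n\Big)^k\bigg)
=\frac{P_{K,N}(e^\a)}{\D_K(e^\a)^{2N+1}}.
\end{equation}
\end{theorem}

At $\a=0$ the expression under the limit is defined by continuity. The proof
gives the following quantitative statement.

\begin{theorem}
\label{thm.quant}
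Let the knot $K$ be the closure of a braid with $b$ strands and $c\ge1$
crossings, and put $\rho=1/(360c)$. Then $\D_K(e^\a)\neq0$ for $|\a|\le\rho$.
Moreover, there is a constant $C$, depending only on $b$, such that
\begin{equation}
\label{eq.quant}
\bigg|J_{K,n}(e^{\a/n})-\sum_{k=0}^{N-1}
\frac{P_{K,k}(e^\a)}{\D_K(e^\a)^{2k+1}}\Big(\frac\a n\Big)^k\bigg|
\le C\,N!\,\Big(\frac{|\a|}{\rho n}\Big)^N
\end{equation}
for all $n\ge1$, $N\ge0$ and $|\a|\le\rho$.
\end{theorem}

The radius has the best possible order in $c$. Indeed, for odd $c\ge3$ the
$(2,c)$ torus knot has $\D_K(e^\a)=\cosh(c\a/2)/\cosh(\a/2)$, which vanishes
at $\a=\pi i/c$.

\subsection{The main ideas}

A direct estimate of $f_n(\a)=J_{K,n}(e^{\a/n})$ gives a bound that is
exponential in $n$. The problem is to account for the cancellation that makes
$f_n$ bounded.

The only complete proof for all knots that we know of is that of \cite{GL2}, in
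its published form \cite{GL3}. It bounds the degrees and coefficients of
$J_{K,n}$ by a state sum, and passes to the cyclotomic expansion, whose
coefficients are Laurent polynomials by Habiro's integrality theorem \cite{Ha}.
The bounds are then carried over to those polynomials through a division by
quantum factorials, using an estimate of Boyd in \cite{GL1} and the growth of
the partition function in \cite{GL3}. Estimates for the derivatives of the
cyclotomic kernel and a normal families argument finish the proof.

We need none of these steps, because the degree bound in Theorem
\ref{thm.formal}(a) improves any exponential estimate to a uniform one. The
coefficient of $\a^m$ in $f_n$ is a polynomial of degree at most $m$ in $1/n$,
so it is determined by the colors $n=1,\dots,m+1$. For these colors, \emph{a
bound exponential in $n$ is a bound exponential in $m$}. Interpolating to all
other colors costs one more factor exponential in $m$, and such factors are
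absorbed by shrinking $|\a|$. The same argument bounds the remainders of all
orders at once.

\subsection{Acknowledgement of earlier work}

Interpolation in the color is already present in \cite{GL2,GL3}, since the
cyclotomic expansion is a Newton series in $q^n+q^{-n}$; see \cite{F} for this
point of view. The difference here is that we interpolate each Taylor
coefficient separately. The denominators are then ordinary factorials, and no
question of divisibility arises. Lemma \ref{lem.poly} is a discrete variant of
the classical Bernstein-Walsh principle that a bound for a polynomial spreads
to a larger set at a cost exponential in the degree.

The existence of an exponential bound such as Theorem \ref{thm.exp} below is
known from \cite{GL3}; we give a short independent proof. It uses the embedding
of the $n$-dimensional module in a tensor power of the $2$-dimensional one.
Lin and Wang \cite{LW}, and recently Nagasaka \cite{N}, used this embedding to
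compute the MMR limit term by term.

\section{Two descriptions of the Jones polynomial}

\subsection{The loop expansion}

Put $p_{m,k}=a_{m,m-k}$ for $0\le k\le m$. Substituting $h=\a/n$ in Theorem
\ref{thm.formal}(a) gives the Taylor series of the entire function
$\a\mapsto J_{K,n}(e^{\a/n})$:
\begin{equation}
\label{eq.taylor}
J_{K,n}(e^{\a/n})=\sum_{m=0}^\infty p_m(1/n)\,\a^m,
\qquad p_m(x)=\sum_{k=0}^m p_{m,k}x^k.
\end{equation}
Part (b) becomes
\begin{equation}
\label{eq.loop}
R_k(\a):=\sum_{m=k}^\infty p_{m,k}\,\a^{m-k}
=\frac{P_{K,k}(e^\a)}{\D_K(e^\a)^{2k+1}}\qquad\text{in }\BQ[[\a]].
\end{equation}
(Rozansky expands in $q-1$ rather than in $h=\log q$. Substituting $q-1=e^h-1$
gives the form used here and in \cite{GL2}.)

\subsection{The braid trace}
\label{sub.braid}

We recall the definition of $J_{K,n}$ from \cite{RT,KM}, with $q$ normalized as
in \cite[Sec.~2]{Ro}. Suppose that $q=e^h$ is not a root of unity, and write
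$q^s=e^{sh}$. A finite-dimensional $U_q(\mathfrak{sl}_2)$-module $V$ of type 1
carries the operator $\mu_V=q^{H/2}$ and an invertible braiding $\check R_V$ of
$V\otimes V$. Letting the $i$th braid generator act by $\check R_V$ on the
factors $i$ and $i+1$ defines a representation $\tau_V$ of the $b$-strand braid
group on $V^{\otimes b}$. Let $V_n$ be the irreducible module of dimension $n$.
If $K$ is the closure of a braid $\beta$ with $b$ strands and writhe $w$, then
\begin{equation}
\label{eq.trace}
[n]\,J_{K,n}(q)=q^{-w(n^2-1)/4}\,
\tr\big(\mu_{V_n}^{\otimes b}\,\tau_{V_n}(\beta)\big),
\qquad [n]=\sum_{j=0}^{n-1}q^{(n-1)/2-j}.
\end{equation}
For $V_2$ we omit the subscript. In the standard bases,
\begin{equation}
\label{eq.R}
\mu=\begin{pmatrix}q^{1/2}&0\\0&q^{-1/2}\end{pmatrix},\qquad
\check R=\big(q^{1/4}\big)\oplus
q^{-1/4}\begin{pmatrix}0&1\\1&z\end{pmatrix}\oplus\big(q^{1/4}\big),
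\qquad z=q^{1/2}-q^{-1/2}.
\end{equation}

We use two standard facts about $W=V_2^{\otimes(n-1)}$; see
\cite[Chs.~VII, XIII]{Ka}.
\begin{itemize}
\item[(W1)] $V_n$ is a submodule of $W$ (the Clebsch-Gordan rule), and
$\mu_{V_n}$, $\check R_{V_n}^{\pm1}$ are the restrictions of $\mu_W$,
$\check R_W^{\pm1}$ (naturality).
\item[(W2)] $\mu_W=\mu^{\otimes(n-1)}$, and $\check R_W$ is a product of
$(n-1)^2$ operators of the form $\id\otimes\check R\otimes\id$ (the hexagon
axioms). There is one for each crossing of two bands of $n-1$ parallel strands.
\end{itemize}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.quant}}

The only estimate we need about knots is the following one, which is proved in
Section \ref{sec.estimate}.

\begin{theorem}
\label{thm.exp}
If the knot $K$ is the closure of a braid with $b$ strands and $c$ crossings,
then for all $n\ge1$ and $|\a|\le1/2$,
$$
|J_{K,n}(e^{\a/n})|\le2\,n^{b-1}e^{(b+3cn)|\a|/2}.
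$$
\end{theorem}

\subsection{Two lemmas from complex analysis}

For a complex polynomial $p(x)=\sum_k u_kx^k$, let $Tp(x)=(p(x)-p(0))/x$. The
iterates of $T$ give the Taylor remainders of $p$:
\begin{equation}
\label{eq.T}
p(x)=\sum_{k=0}^{N-1}u_kx^k+x^N\,T^Np(x),\qquad T^Np(0)=u_N,
\end{equation}
and $T^Np=0$ if $N>\deg p$.

\begin{lemma}
\label{lem.poly}
Let $p$ have degree at most $m$, and suppose that $|p(1/j)|\le L$ for
$j=1,\dots,m+1$. Then for every $N\ge0$ and every
$x\in\{0\}\cup\{1/n:n\ge1\}$,
$$
|T^Np(x)|\le 8L\cdot30^m\cdot2^NN!\,.
$$
\end{lemma}

\begin{proof}
Put $d=m+1$ and
$$
S=\{x\in\BC:|x|\le1/d\}\cup\{1,1/2,\dots,1/d\}.
$$
This set contains $0$ and $1/n$ for every $n\geq 1$. Lagrange's formula at the
nodes $1,1/2,\dots,1/d$ reads
$$
p(x)=\sum_{i=1}^d p(1/i)\prod_{\substack{1\le j\le d\\ j\ne i}}
\frac{i\,(jx-1)}{j-i}.
$$
If $|x|\le1/d$, each of the $m$ numerators in a product has modulus at most
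$2d$. Therefore
$$
|p(x)|\le L(2d)^m\sum_{i=1}^d\frac1{(i-1)!\,(d-i)!}
=L\,4^m\frac{d^m}{m!}\le L\,4^me^d.
$$
The last bound also holds at the nodes, by hypothesis, so it holds on $S$.

Now let $g$ be any polynomial with $|g|\le B$ on $S$. Then $|Tg(x)|\le2dB$ at
the points of $S$ with $|x|\ge1/d$. These include the circle $|x|=1/d$, so the
maximum principle gives $|Tg|\le2dB$ on all of $S$. Applying this $N$ times and
using $d^N\le N!\,e^d$, we find that on $S$,
$$
|T^Np|\le(2d)^NL\,4^me^d\le e^2L\,(4e^2)^m\,2^NN!\,.
$$
Finally, $e^2<8$ and $4e^2<30$.
\end{proof}

\begin{lemma}
\label{lem.asym}
Let $M,r>0$ and $A\ge1$. Let $f_1,f_2,\dots$ be entire functions such that
\begin{itemize}
\item[(i)] $f_n(\a)=\sum_{m\ge0}p_m(1/n)\a^m$, where the polynomials
$p_m(x)=\sum_{k=0}^mp_{m,k}x^k$ do not depend on $n$;
\item[(ii)] $|f_n(\a)|\le MA^n$ for $|\a|\le r$.
\end{itemize}
Put $\rho=r/(60A)$. Then for $|\a|\le\rho$ all the series
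$R_k(\a)=\sum_{m\ge k}p_{m,k}\a^{m-k}$ converge absolutely, and for all $n\ge1$
and $N\ge0$,
$$
\bigg|f_n(\a)-\sum_{k=0}^{N-1}R_k(\a)\Big(\frac\a n\Big)^k\bigg|
\le16MA\,N!\,\Big(\frac{|\a|}{\rho n}\Big)^N.
$$
\end{lemma}

\begin{proof}
Cauchy's inequality for $f_j$ gives $|p_m(1/j)|\le MA^{m+1}r^{-m}$ for
$1\le j\le m+1$. Let $x=0$ or $x=1/n$. Since $30A/r=1/(2\rho)$, Lemma
\ref{lem.poly} gives
$$
|T^Np_m(x)|\le8MA\,2^NN!\,(2\rho)^{-m}.
$$
Hence, for $|\a|\le\rho$,
\begin{equation}
\label{eq.sum}
\sum_{m=N}^\infty|T^Np_m(x)|\,|\a|^{m-N}
\le8MA\,2^NN!\,\rho^{-N}\sum_{m=N}^\infty2^{-m}=16MA\,N!\,\rho^{-N}.
\end{equation}
For $x=0$, this says that $R_N(\a)$ converges absolutely. Next, write
\eqref{eq.T} for $p=p_m$ and $x=1/n$, multiply by $\a^m$, and sum over $m$.
Since $T^Np_m=0$ for $m<N$, the result is
$$
f_n(\a)-\sum_{k=0}^{N-1}R_k(\a)\Big(\frac\a n\Big)^k
=\Big(\frac\a n\Big)^N\sum_{m=N}^\infty T^Np_m(1/n)\,\a^{m-N}.
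$$
Now apply \eqref{eq.sum} with $x=1/n$.
\end{proof}

\begin{remark}
\label{rem.formal}
Hypothesis (ii) cannot be dropped, even if every $R_k$ is a polynomial.
Consider
$$
f_n(\a)=\sum_{l=0}^\infty(l+1)^{2l}\,\frac{\a^{2l}}{n^l}
\prod_{j=1}^l\Big(1-\frac jn\Big).
$$
The sum stops at $l=n-1$, it satisfies (i), and only the terms with $l\le k$
contribute to $R_k$. Yet for every $\a>0$ we have
$f_n(\a)\ge(n-1)!\,\a^{2n-2}\to\infty$.
\end{remark}

\subsection{Proof of Theorem \ref{thm.quant}}

We apply Lemma \ref{lem.asym} to $f_n(\a)=J_{K,n}(e^{\a/n})$ with $r=1/(2c)$
and $A=3$, so that $\rho=1/(360c)$. Hypothesis (i) is \eqref{eq.taylor}. Since
$e^{3/4}<3$, Theorem \ref{thm.exp} shows that for $|\a|\le r$,
$$
|f_n(\a)|\le2e^{b/4}\,n^{b-1}e^{3n/4}\le M\,3^n,
$$
where $M$ depends only on $b$. This is (ii).

Thus each $R_k$ converges absolutely for $|\a|\le\rho$. By \eqref{eq.loop}, the
identity $\D_K(e^\a)^{2k+1}R_k(\a)=P_{K,k}(e^\a)$ holds for power series, and
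so it holds at every point of that disk. The case $k=0$ shows that $\D_K(e^\a)$
has no zero there. The inequality of Lemma \ref{lem.asym} is therefore
\eqref{eq.quant}, with $C=48M$. \qed

\subsection{Proof of Theorem \ref{thm.main}}

By Alexander's theorem, $K$ is the closure of a braid with $c\ge1$ crossings.
Let $U_K=\{\a:|\a|<\rho\}$, with $\rho$ as in Theorem \ref{thm.quant}. Take
\eqref{eq.quant} with $N+1$ in place of $N$ and divide by $|\a/n|^N$. It follows
that for $0\ne\a\in U_K$ the expression under the limit in \eqref{eq.main}
differs from the right hand side by at most
$$
\frac{C\,(N+1)!}{\rho^N\,n}.
$$
In particular its singularity at $\a=0$ is removable, and the same bound holds
there. So \eqref{eq.main} holds uniformly on $U_K$. \qed

\section{An estimate of the colored Jones function}
\label{sec.estimate}

It remains to prove Theorem \ref{thm.exp}. The cabled braid has about $cn^2$
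crossings, but each of them acts with norm $1+O(1/n)$.

\begin{proof}[Proof of Theorem \ref{thm.exp}]
Fix $n$ and put $h=\a/n$, $q=e^h$. By continuity in $\a$, we may assume that
$q$ is not a root of unity. Give each tensor power of $V_2$ the $l^1$ norm of
its standard basis. The norm of an operator is then the largest $l^1$ norm of a
column of its matrix, and $\|X\otimes Y\|=\|X\|\,\|Y\|$.

The inverse of the middle block of $\check R$ in \eqref{eq.R} is
$q^{1/4}\left(\begin{smallmatrix}-z&1\\1&0\end{smallmatrix}\right)$, and
$|z|\le2\sinh(|h|/2)\le e^{|h|}-1$. Hence
$$
\|\mu\|\le e^{|h|/2},\qquad
\|\check R^{\pm1}\|\le e^{|h|/4}(1+|z|)\le e^{5|h|/4}.
$$
Let $\beta$ be the given braid, and let $X=\mu_W^{\otimes b}\,\tau_W(\beta)$,
with $W$ as in Section \ref{sub.braid}. By (W2),
$$
\|X\|\le e^{b(n-1)|h|/2}\,e^{5c(n-1)^2|h|/4}\le e^{b|\a|/2+5cn|\a|/4}.
$$
By (W1), the operator whose trace appears in \eqref{eq.trace} is the
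restriction of $X$ to the invariant subspace $V_n^{\otimes b}$. That trace is
therefore a sum of $n^b$ eigenvalues of $X$, and its modulus is at most
$n^b\|X\|$.

Since $|w|\le c$, the framing factor in \eqref{eq.trace} has modulus at most
$e^{cn|\a|/4}$. Finally, $[n]$ is a sum of $n$ numbers $e^u$ with
$|u|\le|\a|/2\le1/4$. Each of them is within $e^{1/4}-1<1/2$ of $1$, so
$|[n]|\ge n/2$. Altogether,
$$
|J_{K,n}(e^{\a/n})|\le\frac2n\cdot e^{cn|\a|/4}\cdot n^b\,
e^{b|\a|/2+5cn|\a|/4}=2\,n^{b-1}e^{(b+3cn)|\a|/2},
$$
as claimed.
\end{proof}

\end{document}
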